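# The epidemic curve from a single infective: minimal hypotheses, exact rate and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour and Reinert showed, under moment and regularity conditions, that an epidemic started by one individual follows the Kermack–McKendrick curve after a random time shift. We prove such an approximation assuming only that $1<R_0<\infty$, and we find the necessary and sufficient condition for their time shift to be correct. For contact processes with a second moment and a generation-time density of finite mean, we determine the exact exponent of the error. The error has a phase transition between a Gaussian process of size $N^{-1/2}$ and a larger oscillating term.

## 1. Results

### 1.1 The model

Let $\xi$ be a finite point process on $(0,\infty)$, with multiple points allowed. For a measure, write $\xi(t)=\xi((0,t])$, which is $0$ for $t\le0$. Put $\nu=\xi(\infty)$, $\mu=\mathbb E\xi$ and $R=\mathbb E\nu$. Our only standing assumption is
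$$1<R<\infty .$$
Let $\hat\mu(z)=\int e^{-za}\mu(da)$, define $\lambda>0$ by $\hat\mu(\lambda)=1$, and put $m_*=-\lambda\hat\mu'(\lambda)$. Write $\mu*h(t)=\int h(t-a)\,\mu(da)$ and $f(y)=1-e^{-y}$.

In a population of size $N$, one individual is infected at time $0$. Each infected individual makes contacts at the infection ages given by an independent copy of $\xi$. Each contact is with a uniformly chosen individual, who is infected if still susceptible. Let $I_N(t)$ be the number infected by time $t$, and $\sigma_k$ the time of the $k$-th infection ($\infty$ if there is none).

We use the standard coupling [1,2]. Take the Crump–Mode–Jagers process with reproduction $\xi$, and order its individuals by birth time, breaking ties lexicographically. Let $0=\tau_1\le\tau_2\le\cdots$ be the birth times, $Z(t)$ the number born by time $t$, and $\mathcal S$ the survival event. Give the individuals independent uniform labels from $\{1,\dots,N\}$.

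The root is *real*. Another individual is real if its parent is real and no earlier real individual has its label. The rest are *ghosts*. The real individuals form the epidemic.

Next take the branching process whose reproduction is Poisson with intensity $\mu$. The sum of $e^{-\lambda(\text{birth time})}$ over generation $n$ is a martingale of mean one. It is bounded in $L^2$ because $\hat\mu(2\lambda)<1$. Call its limit $\widehat W$, and set
$$g(\theta)=1-\mathbb Ee^{-\theta\widehat W},\qquad x(t)=g(e^{\lambda t}),\qquad s=1-x .$$
The branching property, concavity and $\mathbb E\widehat W^2<\infty$ give
$$g(\theta)=f\Big(\int g(\theta e^{-\lambda a})\,\mu(da)\Big),\qquad \theta-C\theta^2\le\theta g'(\theta)\le g(\theta)\le\theta. \tag{1}$$
Thus $x$ solves the Kermack–McKendrick equation $x=f(\mu*x)$, with $0<x'\le\lambda x$ and $x(t)\asymp\min(1,e^{\lambda t})$. Its limit $x_\infty$ is the positive root of $y=f(Ry)$, and $R(1-x_\infty)<1$ by concavity. The function $\hat s(u)$ of [2] is $s(u/\lambda)$.

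Call random times $T_N$ a *valid centring* if, given $\mathcal S$,
$$\sup_{t\in\mathbb R}|N^{-1}I_N(T_N+t)-x(t)|\to0\quad\text{in probability.}$$

### 1.2 Previous results

The main theorem of Barbour and Reinert [2] says that $\tau_{\lfloor\sqrt N\rfloor}+(2\lambda)^{-1}\log N$ is a valid centring. They assume that $\nu$ and $\mu$ have second moments. They also assume that $\mu$ dominates a continuous positive density on the interval supporting it, with a polynomial lower bound if that interval is unbounded. No rate is given.

Bhamidi, van der Hofstad and Komjáthy [4] proved an analogue on the configuration model. They assume i.i.d. continuous transmission times and an $x\log x$ condition.

Duchamps, Foutel-Rodier and Schertzer [7] proved a law of large numbers for general $\xi$ with an integrable intensity density, starting from a positive *fraction* of infectives. They note that the hypotheses of [2] exclude the Markov SEIR model, and they raise the problem of rates and Gaussian fluctuations. Pang and Pardoux [16] proved functional central limit theorems for Cox contact processes, again from a positive fraction.

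For a single initial individual, Barbour and Röllin [3] found Gaussian fluctuations of the time shift in the gossip process. The fluctuations of the linear process $Z$ were determined by Janson [12] and by Iksanov, Kolesko and Meiners [11]. The threshold $\operatorname{Re}z=\lambda/2$ used below comes from that theory.

### 1.3 New results

**Theorem 1.** *With no further assumption, and whether or not $\mu$ is lattice,*
$$\sup_{t\ge0}\left|\frac{I_N(t)}{N\,g(Z(t)/N)}-1\right|\to0\quad\text{in probability.}$$

Put $Y=\int e^{-\lambda a}\xi(da)$ and $H(y)=\mathbb E[Y;Y>y]$.

**Theorem 2.** *Let $\mu$ be non-lattice.*

*(a) $\tau_N$ is a valid centring.*

*(b) The Barbour–Reinert centring $\tau_{\lfloor\sqrt N\rfloor}+(2\lambda)^{-1}\log N$ is valid if and only if $H(y)\log y\to0$ as $y\to\infty$.*

*(c) A centring $\lambda^{-1}\log(N/W)$, with a random $W\in(0,\infty)$ not depending on $N$, is valid for some $W$ if and only if $\mathbb E[Y\log^+Y]<\infty$. In that case $W=\lim e^{-\lambda t}Z(t)$.*

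For example, let $\xi=\nu\delta_A$, with $A$ uniform on $(1,2)$ and independent of $\nu$. If $\mathbb P(\nu>y)\asymp1/(y\log^2y)$, the conclusion of [2] is false. If $\mathbb P(\nu>y)\asymp1/(y\log^2y\,\log\log y)$, it is true, although the $x\log x$ condition fails.

For the second-order theory, assume
$$\mathbb E\nu^2<\infty,\qquad \mu(da)=b(a)\,da,\qquad \int a\,\mu(da)<\infty. \tag{H}$$
No smoothness, boundedness or positivity of $b$ is required. Define
$$\mathcal R=\{z\ne\lambda:\operatorname{Re}z>0,\ \hat\mu(z)=1\},\qquad \alpha=\max_{z\in\mathcal R}\operatorname{Re}z/\lambda,$$
with $\alpha=0$ if $\mathcal R$ is empty. By analyticity and the Riemann–Lebesgue lemma, each half-plane $\operatorname{Re}z\ge\varepsilon>0$ contains finitely many roots. Every $z\in\mathcal R$ has $\operatorname{Re}z<\lambda$, so $\alpha<1$.

Fix $t_0\in\mathbb R$ and align the epidemic at an observable time:
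$$T_N=\sigma_{\lceil Nx(t_0)\rceil}-t_0,\qquad D_N(t)=N^{-1}I_N(T_N+t)-x(t).$$
Given $\mathcal S$, the time $T_N$ is finite with probability tending to one.

Let $B$ be a standard Brownian motion, and let $\Gamma$ be an independent centred Gaussian process with covariance
$$\mathbb E\,\Gamma(t)\Gamma(t')=\int\operatorname{Cov}\big(\xi(t-u),\xi(t'-u)\big)\,x'(u)\,du.$$
Put
$$\zeta(t)=s(t)\Big[\Gamma(t)+B\big(1/s(t)-1+\log s(t)\big)\Big].$$

**Theorem 3.** *Assume (H), and condition on $\mathcal S$.*

*(a) We have*
$$\|D_N\|_\infty=N^{-\min(1/2,\,1-\alpha)+o_P(1)}.$$
*The same holds for the error under the best shift, $\inf_T\|N^{-1}I_N(T+\cdot)-x\|_\infty$.*

*(b) If $\alpha<1/2$, then $\sqrt N D_N$ converges in law, in the uniform norm on $\mathbb R$, to a continuous centred Gaussian process $\mathcal D$. This process is the unique solution of*
$$\mathcal D=s\cdot(\mu*\mathcal D)+\zeta,\qquad\mathcal D(t_0)=0,$$
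*that is $O(x^\gamma)$ for some $\gamma>\alpha$.*

*(c) If $\alpha>1/2$ and the roots with real part $\alpha\lambda$ are simple, then, uniformly in $t\in\mathbb R$,*
$$D_N(t)=\frac1N\sum_{z\in\mathcal R:\ \operatorname{Re}z=\alpha\lambda}\frac{W_z\,(N/W)^{z/\lambda}}{-z\hat\mu'(z)}\Big(\varphi_z(t)-\varphi_z(t_0)\frac{x'(t)}{x'(t_0)}\Big)+o_P(N^{\alpha-1}).$$
*Here $W_z=z\int_0^\infty e^{-zt}(Z-\mu*Z)(t)\,dt$ is nonzero almost surely on $\mathcal S$. The function $\varphi_z$ is the bounded solution of $\varphi=s\cdot(\mu*\varphi)$ with $\varphi(t)=e^{zt}+O(e^{(\lambda+\operatorname{Re}z)t})$ as $t\to-\infty$.*

The Markov SIR and SEIR models have $\alpha=0$. For a gamma generation time of integer shape $k\ge2$, we have $\alpha<1/2$ exactly when $R^{1/k}(2\cos(2\pi/k)-1)<1$.

For a generation time uniform on $(1,1+\varepsilon)$, Hurwitz's theorem gives a root near $\log R+2\pi i$, so $\alpha\to1$ as $\varepsilon\to0$. The exponent can therefore be arbitrarily small even under the hypotheses of [2]. At $t=\infty$, part (b) reduces to the classical central limit theorem for the final size [14].

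**Conventions.** $C$ denotes constants and $K_N$ denotes tight sequences of random variables. Both may change from line to line. "W.h.p." means with probability tending to one. Statements involving $O_P$ or $o_P$ remain true after conditioning on $\mathcal S$. Weak convergence in uniform norms is understood as in [18].

## 2. A pathwise equation

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, with masses $\nu_k$, and put $\bar\xi_k=\xi_k-\mu$. Define
$$\Delta_n=\sup_{\infty\ge a_1\ge\dots\ge a_n\ge-\infty}\Big|\sum_{k\le n}\bar\xi_k(a_k)\Big|.$$
This is nondecreasing in $n$. When $\mathbb E\nu^2<\infty$, we use the finite measure $\mu_2=\mathbb E[\nu\xi]$. It satisfies $\mu(J)\le\mathbb E\,\xi(J)^2\le\mu_2(J)$ for every interval $J$.

**Lemma 1.** *Almost surely $\Delta_n=o(n)$. Under (H), almost surely $\Delta_n=O(n^\gamma)$ for every $\gamma>1/2$.*

*Proof.* Fix $\varepsilon>0$. As in the Glivenko–Cantelli theorem, choose a finite chain of initial intervals $J_i$, open or closed on the right, such that each $(0,a]$ lies between two of them whose $\mu$-masses differ by at most $\varepsilon$.

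For a monotone sequence $(a_k)$, each $J_i$ is the smallest upper (or largest lower) approximant of $(0,a_k]$ on a block of consecutive indices. Hence
$$\Delta_n\le\varepsilon n+2\sum_i\max_{j\le n}\Big|\sum_{k\le j}\bar\xi_k(J_i)\Big|.$$
The strong law gives the first claim.

Under (H), $\mu_2$ is diffuse. After a monotone change of time, we may suppose that it is a multiple of Lebesgue measure on $(0,1]$. Attach independent uniform variables $\omega_k\in[0,1]$ to the $\xi_k$. Sorting by $\omega_k$ shows that $\Delta_n$ has the law of $\sup_a|\sum_{k\le n}\bar\xi_k(a(\omega_k))|$, where $a:[0,1]\to[0,1]$ ranges over nonincreasing functions.

This sum is the difference of the centred empirical sums for the two classes $\{\xi(a(\omega))\}$ and $\{\mu(a(\omega))\}$. Both classes have square-integrable envelopes and are monotone in $a$. For $a\le a'$, the $L^1$ distance and the squared $L^2$ distance in either class are at most $C\|a'-a\|_1$.

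There are at most $4^j$ monotone staircases on the $j\times j$ grid, and each $a$ lies between two of them at $L^1$ distance at most $C/j$. So both classes have $L^2$ bracketing entropy $O(\varepsilon^{-2})$. Restricting to staircases with $j=n$ changes the suprema by $O(1)$ and leaves entropy at most $C\min(\varepsilon^{-2},n)$.

The bracketing maximal inequality [18, Theorem 2.14.2] bounds the expected supremum by $C\sqrt n$ times the integral of the square root of one plus the entropy. Thus $\mathbb E\Delta_n\le C\sqrt n\log n$ for $n\ge2$. Markov's inequality and Borel–Cantelli along $n=2^j$ finish the proof. ∎

Let $\Phi_N(j)$ be the number of distinct values among $j+1$ independent uniform labels, and put $Q_N(j)=\Phi_N(j)-Nf(j/N)$.

**Lemma 2.** *For fixed $c$, we have $\max_{j\le cN}|Q_N(j)|/\sqrt{j+1}=O_P(1)$. Moreover $N^{-1/2}Q_N(\lfloor Ny\rfloor)$ converges in law, uniformly on $[0,c]$, to $e^{-y}B(e^y-1-y)$.*

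*Proof.* The sequence $V_j=(N-\Phi_N(j))(1-1/N)^{-j}$ is a martingale, with bounded increments for $j\le cN$, and
$$Q_N(j)=-(1-1/N)^j(V_j-V_0)+O(1).$$
Its conditional variances are $(1-1/N)^{-2j-2}p_j(1-p_j)$, where $p_j=\Phi_N(j)/N\le(j+1)/N$. Doob's inequality gives $\mathbb E\max_{j\le n}|V_j-V_0|\le Cn/\sqrt N$ for $n\le 2cN$. Summing over dyadic $n$ proves the first claim.

Consequently $N^{-1}\langle V\rangle_{\lfloor Ny\rfloor}\to\int_0^y(e^u-1)\,du$ in probability. The martingale functional central limit theorem gives the second claim. ∎

Now explore the epidemic chronologically. Reveal a contact's label when the contact occurs, and an individual's point process when the individual is infected. Each variable revealed is independent of the past. After padding with independent copies, we obtain two independent i.i.d. sequences: the labels in order of use, and the point processes $\xi_k$ in order of infection. Contact ages are positive, so
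$$\sigma_k\text{ is a function of the label sequence and of }\xi_1,\dots,\xi_{k-1}. \tag{2}$$

The number of contacts by time $t$ is
$$A_N(t)=\mu*I_N(t)+E_N(t),\qquad E_N(t)=\sum_k\bar\xi_k(t-\sigma_k).$$
The ages $t-\sigma_k$ are nonincreasing in $k$, so $|E_N(t)|\le\Delta_{I_N(t)}$.

Define the residual $e_N=I_N-Nf(\mu*I_N/N)$, which vanishes for $t<0$. For $t\ge0$ we have $I_N=\Phi_N(A_N)$, and therefore
$$e_N=Q_N(A_N)+N\big[f(A_N/N)-f(\mu*I_N/N)\big]. \tag{3}$$
By the strong law, $A_N\le K_NI_N$, and $A_N(\infty)\le2RN$ w.h.p. Since $f$ is 1-Lipschitz on $[0,\infty)$,
$$|e_N(t)|\le K_N\sqrt{I_N(t)}+\Delta_{I_N(t)}\quad\text{for all }t. \tag{4}$$
In particular $\|e_N\|_\infty=o_P(N)$.

## 3. Proof of Theorem 1

Let $\mathbb G$ be the closed group generated by the support of $\mu$. The non-lattice case of the next lemma is a case of Nerman's ratio theorem [15].

**Lemma 3.** *Almost surely on $\mathcal S$, $Z(t+a)/Z(t)\to e^{\lambda a}$ as $t\to\infty$, for all $a\in\mathbb G$.*

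*Proof.* List the point processes of the branching process in birth order. Then $Z(t)=1+\sum_k\xi_k(t-\tau_k)$, so Lemma 1 gives $Z=\mu*Z+o(Z)$.

Choose $d>0$ with $\mu(d)\le1/2$. Then $Z(t+d)\le(\frac12+o(1))Z(t+d)+RZ(t)$, so $Z(t+d)\le3RZ(t)$ for large $t$.

It suffices to consider sequences $t_j\to\infty$ in $\mathbb G$. By Helly's theorem, a subsequence of $Z(t_j+\cdot)/Z(t_j)$ converges pointwise to a finite nondecreasing function $h$ with $h(0)=1$. By dominated convergence, $h=\mu*h$.

We use Deny's theorem [5]: if $P$ is a probability measure on $(0,\infty)$ and $p=P*p$ is nonnegative and locally integrable, then $p(\cdot+a)=p$ a.e. for each $a$ in the closed group generated by the support of $P$. Apply it to $P=e^{-\lambda a}\mu(da)$ and $p=e^{-\lambda t}h$.

If $\mathbb G=\mathbb R$, monotonicity gives $h(t)=e^{\lambda t}$. Otherwise $h$ is constant on the half-open lattice cells, so $h(a)=e^{\lambda a}$ on $\mathbb G$. ∎

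**Step 1: counting ghosts.** Iterating Lemma 3 gives, on $\mathcal S$, a random $c>0$ such that $Z(t)\ge ce^{2\lambda(t-t')/3}Z(t')$ for all $0\le t'\le t$. Take $t'=\tau_k$ and let $t\uparrow\tau_n$. It follows that the events
$$\mathcal S_K=\mathcal S\cap\{e^{\lambda(\tau_n-\tau_k)}\le K(n/k)^{3/2}\text{ for all }k\le n\}$$
increase to $\mathcal S$, up to a null set, as $K\to\infty$. Also $\mathbb EZ(t)\le Ce^{\lambda t}$, because the renewal measure of $e^{-\lambda a}\mu(da)$ is uniformly bounded on unit intervals.

Let $G_n$ be the number of ghosts among the first $n$ individuals. Each ghost lies in the subtree of an individual whose label repeats an earlier label. Given the tree, the $k$-th individual has a repeated label with probability at most $k/N$.

The subtree of the $k$-th individual is a copy of the whole process. On $\mathcal S_K$, only its births within time $\lambda^{-1}\log(K(n/k)^{3/2})$ of $\tau_k$ can be among the first $n$. Hence
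$$\mathbb E[G_n;\mathcal S_K]\le\sum_{k\le n}\frac kN\,CK(n/k)^{3/2}\le\frac{CKn^2}N. \tag{5}$$

**Step 2: comparison.** Put $X_N=I_N/N$ and $g_N=g(Z/N)$. By (1), $|g(\theta)-g(\theta')|\le\min(1,|\log(\theta/\theta')|)$. Therefore
$$|g_N(t)-f(\mu*g_N(t))|\le\int\min\Big(1,\Big|\log\frac{e^{\lambda a}Z(t-a)}{Z(t)}\Big|\Big)\,\mu(da).$$
The right side does not depend on $N$, and tends to $0$ on $\mathcal S$ as $t\to\infty$. For $t\le t_1$, the left side is at most $RZ(t_1)/N$. So the left side tends to $0$ uniformly in $t$. Together with (4), this gives, uniformly in time and on $\mathcal S$,
$$|X_N-g_N|\le\mu*|X_N-g_N|+o_P(1).$$

Fix $K$ and put $\delta(u)=\limsup_N\mathbb E\big[|X_N-g_N|(\tau_N+u);\mathcal S_K\big]$. All quantities are bounded, so Fatou's lemma gives $\delta\le\mu*\delta$.

On $\mathcal S_K$,
$$Z(\tau_N+u)\le N(Ke^{\lambda u})^{2/3}\qquad(u<0). \tag{6}$$
By (1), $|X_N-g_N|\le G_Z/N+C(Z/N)^2$. Hence (5) and (6) give $\delta(u)\le C_Ke^{4\lambda u/3}$ for $u<0$. The same bound holds for $u\ge0$, since $\delta\le1$. Iterating,
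$$\delta(u)\le C_K\,\hat\mu(4\lambda/3)^j\,e^{4\lambda u/3}\to0\qquad(j\to\infty).$$
Thus $(X_N-g_N)(\tau_N+u)\to0$ in probability on $\mathcal S$, for each $u$.

**Step 3: uniformity.** Both $X_N$ and $g_N$ are nondecreasing, and (6) controls their left tails.

For the right tails, (4) gives $X_N(\infty)=f(RX_N(\infty))+o_P(1)$. So both functions are at most $x_\infty+o_P(1)$. On the other hand, Lemma 3 gives $g_N(\tau_N+u)\ge x(u)-o(1)$ for $u\in\mathbb G$.

It remains to treat bounded $u$. In the lattice case, both functions are constant between lattice points. In the non-lattice case, $Z(\tau_N-\varepsilon)<N\le Z(\tau_N)$ and Lemma 3 give $Z(\tau_N)/N\to1$. Hence
$$g_N(\tau_N+u)\to x(u), \tag{7}$$
and the limit is continuous. In both cases, monotonicity yields $\|X_N-g_N\|_\infty\to0$ in probability on $\mathcal S$.

This proves the theorem on $\mathcal S$ for times with $Z(t)\ge\varepsilon N$. For earlier times, summing (5) over dyadic $n$ gives
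$$\mathbb E\Big[\max_{n\le\varepsilon N}G_n/n;\ \mathcal S_K\Big]\le CK\varepsilon,$$
while $g(\theta)/\theta=1+O(\varepsilon)$ for $\theta\le\varepsilon$. Let $\varepsilon\to0$ and then $K\to\infty$. Finally, off $\mathcal S$ the tree is finite, so $I_N=Z$ w.h.p. and the claim follows from (1). ∎

## 4. Proof of Theorem 2

Part (a) follows from Theorem 1 and (7). Since $x$ is strictly increasing and uniformly continuous, a centring is valid exactly when it differs from $\tau_N$ by $o_P(1)$. So we need the asymptotics of $\tau_n$.

List the point processes $\xi_k$ in birth order, and put $Y_k=\int e^{-\lambda a}\xi_k(da)$. Nerman's martingale [15] is
$$M_n=1+\sum_{k\le n}e^{-\lambda\tau_k}(Y_k-1).$$
It is the sum of $e^{-\lambda(\text{birth time})}$ over those children of the first $n$ individuals that are not themselves among the first $n$. Therefore
$$e^{\lambda\tau_n}M_n+n-1=\int_0^\infty\lambda e^{-\lambda u}\sum_{k\le n}\xi_k(\tau_n+u-\tau_k)\,du.$$

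We work almost surely on $\mathcal S$. Replacing each $\xi_k$ by $\mu$ changes the right side by at most $\Delta_n=o(n)$. By Lemma 3, the empirical law of $(\tau_n-\tau_k)_{k\le n}$ tends to the exponential law of rate $\lambda$, and $\tau_{n+1}-\tau_n\to0$. The sum of two independent such exponentials has tail $(1+\lambda a)e^{-\lambda a}$. Hence
$$\frac{e^{\lambda\tau_n}M_n}n\to\int(1+\lambda a)e^{-\lambda a}\mu(da)-1=m_*. \tag{8}$$

Put $w_k=e^{-\lambda\tau_k}/M_{k-1}\in[0,1]$, with $w_k=0$ if $\tau_k=\infty$. This sequence is predictable, $kw_k\to1/m_*$, and
$$M_k=M_{k-1}\big(1+w_k(Y_k-1)\big).$$

Let $Y_k'=Y_k1_{\{Y_k\le k\}}$, so that $\mathbb EY_k'=1-H(k)$. Since $\mathbb EY=1$, we have $Y_k'=Y_k$ eventually, and $\sum k^{-2}\mathbb E(Y_k')^2<\infty$. It follows that $\sum w_k^2(Y_k-1)^2<\infty$. Also the martingale $\sum w_k(Y_k'-\mathbb EY_k')$ has finite predictable variation, so it converges.

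Using $\log(1+y)=y+O(y^2)$, we see that $\log M_n+\sum_{k\le n}w_kH(k)$ converges. By (8),
$$\lambda\tau_n-\log n-\sum_{k\le n}w_kH(k)\quad\text{converges to a finite limit.} \tag{9}$$

In particular,
$$\lambda(\tau_N-\tau_{\lfloor\sqrt N\rfloor})-\tfrac12\log N=\Big(\frac1{m_*}+o(1)\Big)\sum_{\sqrt N<k\le N}\frac{H(k)}k+o(1).$$
As $H$ is nonincreasing, the sum lies between $(\frac12+o(1))H(N)\log N$ and $(\frac12+o(1))H(\sqrt N)\log N$. This proves (b).

Finally, $\sum H(k)/k<\infty$ exactly when $\mathbb E[Y\log^+Y]<\infty$. By (9), $ne^{-\lambda\tau_n}$ tends to a limit in $(0,\infty)$ in that case, and to $0$ otherwise. This is the classical dichotomy of [6,15], and it proves (c). ∎

## 5. The linearised equation

Assume (H) from now on. For $0\le\gamma<1$, let $\mathcal B_\gamma$ be the Banach space of Borel functions $h:\mathbb R\to\mathbb C$ with $\|h\|_\gamma=\sup|h|/x^\gamma<\infty$. Since $x$ is increasing, $\|\mu*h\|_\gamma\le R\|h\|_\gamma$. Define
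$$Lh=h-s\cdot(\mu*h),\qquad\ell_z(h)=\int_{\mathbb R}e^{-zt}x(t)\,(\mu*h)(t)\,dt.$$

**Lemma 4.** *Let $0<\gamma<1$. Suppose that no root has real part $\gamma\lambda$, and that the roots in $\mathcal R_\gamma=\{z\in\mathcal R:\operatorname{Re}z>\gamma\lambda\}$ are simple. Then*
$$h\mapsto\big(Lh,\ h(t_0),\ (\ell_z(h))_{z\in\mathcal R_\gamma}\big)$$
*is an isomorphism from $\mathcal B_\gamma$ onto $\mathcal B_\gamma\times\mathbb C\times\mathbb C^{\mathcal R_\gamma}$. With $c_z=-1/\hat\mu'(z)$, the inverse image of $(0,0,(y_z))$ is*
$$\sum_zc_zy_z\Big(\varphi_z-\varphi_z(t_0)\frac{x'}{x'(t_0)}\Big).$$

*Proof.* We use two elementary facts.

(i) If $\kappa>\lambda$ and $|r|\le Ce^{\kappa t}$ on $\mathbb R$, then $Lq=r$ has exactly one solution that is $O(e^{\kappa t})$ on $\mathbb R$. Indeed, $q\mapsto s\cdot(\mu*q)$ has norm at most $\hat\mu(\kappa)<1$ for this weight.

(ii) If $h$ is bounded on each half-line $(-\infty,t]$ and $Lh$ is bounded, then $h$ is bounded. To see this, choose $t_1$ with $Rs(t_1)<1$. For every $t$,
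$$\sup_{(-\infty,t]}|h|\le\max\Big(\sup_{(-\infty,t_1]}|h|,\ \frac{\|Lh\|_\infty}{1-Rs(t_1)}\Big).$$

For $z\in\mathcal R\cup\{\lambda\}$ we have $Le^{zt}=xe^{zt}$. So (i) and (ii) give the existence and uniqueness of $\varphi_z$. Differentiating $x=f(\mu*x)$ gives $Lx'=0$, and (1) then shows that $\varphi_\lambda=x'/\lambda$.

Put $\beta=\gamma\lambda$, $\Lambda=\mathcal R_\gamma\cup\{\lambda\}$ and $U=\sum_{n\ge0}\mu^{*n}$. We use the Paley–Wiener decomposition of a resolvent ([13]; [10, Chapter 7]). Its hypotheses are that $e^{-\beta t}b(t)$ is integrable and that $1-\hat\mu$ has no zero on $\operatorname{Re}z=\beta$. When the zeros to the right of that line are simple, it states that
$$U(dt)=\delta_0(dt)+1_{\{t>0\}}\Big(\sum_{z\in\Lambda}c_ze^{zt}+v(t)\Big)dt,\qquad\int_0^\infty e^{-\beta t}|v(t)|\,dt<\infty.$$

On the whole line, define $\Pi=U-\sum_{z\in\Lambda}c_ze^{zt}\,dt$. Then $\int e^{-\beta t}|\Pi|(dt)<\infty$ and $\Pi-\mu*\Pi=\delta_0$. By Fubini's theorem, convolution with $\Pi$ is a two-sided inverse of $h\mapsto h-\mu*h$ on functions that are $O(e^{\beta t})$ on $\mathbb R$. All elements of $\mathcal B_\gamma$ are of this kind.

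*Surjectivity of $L$.* Given $r\in\mathcal B_\gamma$, put $p=\Pi*r$. Then $Lp=r+x\cdot(\mu*p)$. By (i), there is $q=O(e^{(\lambda+\beta)t})$ with $Lq=-x\cdot(\mu*p)$. So $L(p+q)=r$, and $p+q\in\mathcal B_\gamma$ by (ii).

*The kernel of $L$.* Suppose that $h\in\mathcal B_\gamma$ and $Lh=0$. Then $h-\mu*h=-x\cdot(\mu*h)$, so
$$h=-\Pi*\big(x\cdot(\mu*h)\big)=\sum_{z\in\Lambda}c_z\ell_z(h)e^{zt}-U*\big(x\cdot(\mu*h)\big).$$
The last term is $O(e^{(\lambda+\beta)t})$, since $\hat\mu(\lambda+\beta)<1$. Uniqueness in (i) gives $h=\sum_{z\in\Lambda}c_z\ell_z(h)\varphi_z$.

The $\varphi_z$ are linearly independent, by their asymptotics at $-\infty$. They therefore form a basis of the kernel, with dual basis $(c_z\ell_z)$. Since $\varphi_\lambda(t_0)>0$, we may replace the coordinate $\ell_\lambda$ by evaluation at $t_0$.

The stated map is thus a bounded bijection, and the formula for the inverse image follows. The inverse is bounded by the open mapping theorem. ∎

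## 6. Proof of Theorem 3

We work on $\mathcal S$. Write $D=D_N$, $X=x+D$ and $r(t)=e_N(T_N+t)/N$, so that
$$X=f(\mu*X)+r.$$

### 6.1 The upper bound

Suppose that a shift $T$ has uniform error $d$. By the definition of $T_N$ and continuity of $x$,
$$|x(T_N+t_0-T)-x(t_0)|\le d.$$
For small $d$, this gives $|T_N-T|\le Cd$, and hence $\|D\|_\infty\le Cd$.

By Theorem 2, we conclude that $\|D\|_\infty=o_P(1)$ and that $\|D\|_\infty$ is w.h.p. within a constant factor of the error under the best shift. We also obtain
$$\lambda T_N=\log(N/W)+o_P(1). \tag{10}$$
Since $I_N\le Z$ and $\sup_te^{-\lambda t}Z(t)<\infty$, it follows that
$$X\le K_Nx,\qquad|D|\le K_Nx. \tag{11}$$
In particular, $D$ lies in every $\mathcal B_\gamma$.

Because $\mu$ is diffuse, distinct individuals almost surely never make contacts simultaneously. So the jumps of $I_N$ after time $0$ are at most $\max_{k\le N}\nu_k=o_P(\sqrt N)$, and
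$$D(t_0)=o_P(N^{-1/2}). \tag{12}$$
Since $f'(\mu*x)=s$, Taylor's formula gives
$$|LD-r|\le(\mu*|D|)^2,\qquad\|LD-r\|_\gamma=o_P(1)\|D\|_\gamma. \tag{13}$$
For $\gamma>1/2$, (4) and Lemma 1 give $|e_N|\le K_NI_N^\gamma$. With (11), this yields
$$\|r\|_\gamma=O_P(N^{\gamma-1})\qquad(1/2<\gamma<1). \tag{14}$$

Now take $\max(\alpha,1/2)<\gamma<1$. Then $\mathcal R_\gamma$ is empty, and Lemma 4 gives $\|D\|_\gamma\le O_P(N^{\gamma-1})+o_P(1)\|D\|_\gamma$. Hence
$$\|D\|_\infty\le\|D\|_\gamma=O_P(N^{\gamma-1}). \tag{15}$$
This is the upper bound in (a).

### 6.2 The noise

**Lemma 5.** *For $0\le\gamma<1/2$, and whatever the value of $\alpha$, there are processes $\zeta_N$ that converge in law to $\zeta$ in $\mathcal B_\gamma$, given $\mathcal S$, and satisfy*
$$\|\sqrt N\,r-\zeta_N\|_\gamma=o_P(1)\big(1+\sqrt N\|D\|_\gamma\big).$$

*Proof.* Here the $\xi_k$ are listed in order of infection.

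**Step 1: deterministic infection times.** Put $u_k=x^{-1}(k/N)$ if $k<Nx_\infty$, and $u_k=\infty$ otherwise. Define
$$\Gamma_N(t)=N^{-1/2}\sum_k\bar\xi_k(t-u_k).$$
This is a centred sum of independent monotone processes, with envelopes $\nu_k/\sqrt N$.

Monotone processes are manageable in the sense of Pollard [17], so two results apply (Section 7 and Theorem 10.6 there). First, the expected supremum of such a sum is at most a constant times the square root of the summed second moments of the envelopes. Second, suppose that those summed moments are bounded, the envelopes satisfy Lindeberg's condition, and the covariances and $L^2$ semimetrics converge uniformly. Then the sum converges in the uniform norm to a Gaussian process whose paths are uniformly continuous for the limiting semimetric.

The envelope conditions follow from $\mathbb E\nu^2<\infty$. The covariances and squared semimetrics are integrals of functions of uniformly bounded variation against $d\lfloor Nx\rfloor/N$, so they converge uniformly. The limiting squared semimetric is at most $|\mu_2*x(t)-\mu_2*x(t')|$. Hence $\Gamma_N\Rightarrow\Gamma$, and $\Gamma$ is continuous on $[-\infty,\infty]$.

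Only indices $k\le Nx(t)$ contribute to $\Gamma_N(t)$. The maximal inequality, summed over dyadic ranges of $x(t)$, therefore gives
$$\mathbb E\sup_{t:\,x(t)\le v}\frac{|\Gamma_N(t)|}{x(t)^\gamma}\le Cv^{1/2-\gamma}. \tag{16}$$
So the convergence also holds in $\mathcal B_\gamma$, and $\Gamma/x^\gamma$ is continuous on $[-\infty,\infty]$.

The processes $\Gamma_N$ and $Q_N$ are independent. Their joint limit is unchanged by conditioning on $\mathcal S$. Indeed, $\{\tau_j<\infty\}$ decreases to $\mathcal S$ as $j\to\infty$. For fixed $j$, this event coincides w.h.p. with $\{\nu_1+\dots+\nu_i\ge i\text{ for all }i<j\}$, and the first $j$ terms of $\Gamma_N$ are negligible.

In Steps 2 and 3 we prove that
$$\|N^{-1/2}E_N(T_N+\cdot)-\Gamma_N\|_\gamma=o_P(1)\big(1+\sqrt N\|D\|_\gamma\big). \tag{17}$$

**Step 2: comparison on a grid.** By (15), choose $\eta\in(0,1/4)$ such that $\|D\|_\infty\le N^{-2\eta}$ w.h.p. Consider deterministic pairs
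$$t,t'\in N^{-1}\mathbb Z\cap[-5N^2,5N^2],\qquad x(t)\ge N^{-\eta}.$$
There are $O(N^6)$ of them. Put $n=\lfloor2Nx(t)\rfloor\ge N^{1-\eta}$.

Call the pair *matched* if $\|D\|_\infty\le N^{-2\eta}$ and $|t'-T_N-t|\le2/N$. For a matched pair and large $N$,
$$\sup_a\big|I_N(t'-a)-\lfloor Nx(t-a)\rfloor\big|\le2N^{1-2\eta}. \tag{18}$$
In particular $I_N(t')\le n$, so
$$E_N(t')-\sqrt N\,\Gamma_N(t)=\sum_{k\le n}\big[\bar\xi_k(t'-\sigma_k)-\bar\xi_k(t-u_k)\big].$$

Fix $\varepsilon,\delta>0$. For any pair, let $M$ be the sum on the right with each $\xi_k$ replaced by $\xi_k1_{\{\nu_k\le\delta\sqrt k\}}$ and recentred. Since $\mathbb E\nu^2<\infty$, this changes the sum by at most
$$\sum_{k\ge1}\nu_k1_{\{\nu_k>\delta\sqrt k\}}+\sum_{k\le n}\mathbb E[\nu;\nu>\delta\sqrt k]=O_P(1)+o(\sqrt n),$$
uniformly over pairs.

By (2), under the unconditioned law $M$ is a sum of martingale differences, for the filtration generated by all labels and $\xi_1,\dots,\xi_k$. The differences are bounded by $\delta\sqrt n$. Both $(\sigma_k)$ and $(u_k)$ are nondecreasing, so the predictable variation satisfies
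$$\begin{aligned}\langle M\rangle&\le\int\sum_k\big|1_{\{\sigma_k\le t'-a\}}-1_{\{u_k\le t-a\}}\big|\,\mu_2(da)\\&=\int\big|I_N(t'-a)-\lfloor Nx(t-a)\rfloor\big|\,\mu_2(da).\end{aligned}$$
For a matched pair, (18) bounds this by $v=2N^{1-2\eta}\,\mathbb E\nu^2$.

For differences bounded by $c$, Freedman's inequality [9] gives
$$\mathbb P(|M|\ge y,\ \langle M\rangle\le v)\le2\big(ev/(cy)\big)^{y/c}.$$
Hence
$$\mathbb P(\text{the pair is matched and }|M|\ge\varepsilon\sqrt n)=O(N^{-\eta\varepsilon/\delta}).$$
Choose $\delta<\eta\varepsilon/6$ and take a union bound. As $\varepsilon$ is arbitrary,
$$N^{-1/2}E_N(t')-\Gamma_N(t)=o_P(1)\sqrt{x(t)}\quad\text{uniformly over matched pairs.} \tag{19}$$

**Step 3: all times.** There are three ranges.

*Early times: $x(t)\le N^{-\eta}$.* By (16), $\Gamma_N/x^\gamma$ is negligible here. By Lemma 1 and (11), for small $\varepsilon>0$,
$$\frac{|E_N(T_N+t)|}{\sqrt N\,x(t)^\gamma}\le K_NN^{\varepsilon-\eta(1/2-\gamma)}=o_P(1).$$

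*Middle times: $x(t)>N^{-\eta}$ and $t\le3N^2$.* Round $t$ up to a grid point $t^\circ$, and let $t_-\le T_N+t\le t_+$ be adjacent grid points. W.h.p. all the pairs $(t^\circ,t_\pm)$ so obtained are matched.

Both $A_N$ and $\mu*I_N$ are nondecreasing, so
$$E_N(t_-)-\rho\le E_N(T_N+t)\le E_N(t_+)+\rho,\qquad\rho=\mu*I_N(t_+)-\mu*I_N(t_-).$$
Write $I_N(T_N+\cdot)=N(x+D)$ and extend $b$ by zero. Since $x'\le\lambda x$,
$$\rho\le C+CN\,\|D\|_\gamma\,x(t)^\gamma\,\|b(\cdot+1/N)-b\|_{L^1}.$$
The last norm tends to $0$. Also $\Gamma_N(t^\circ)-\Gamma_N(t)=o_P(1)x(t)^\gamma$ uniformly, by Step 1. With (19), this proves (17) on the middle range.

*Late times: $t\ge3N^2$.* The sum of all contact ages in $\xi_1,\dots,\xi_N$ has mean $O(N)$. So w.h.p. all contacts occur by time $N^2$. Then $E_N(T_N+t)$ varies on this range by at most $N\mu((N^2,\infty))=o(1)$. By continuity of $\Gamma$ at $\infty$, the process $\Gamma_N$ varies by $o_P(1)$. This completes the proof of (17).

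**Step 4: adding the label noise.** Put
$$q_N(t)=N^{-1/2}Q_N(A_N(T_N+t))\,1_{\{T_N+t\ge0\}}.$$
We have $A_N(T_N+\cdot)/N\to\mu*x=-\log s$ uniformly, in probability. By Lemma 2, $q_N$ therefore converges in the uniform norm, jointly with $\Gamma_N$, to $s\,B(1/s-1+\log s)$. Lemma 2 and (11) also give $|q_N|\le K_N\sqrt x$, so the convergence holds in $\mathcal B_\gamma$.

By (3) and the mean value theorem, uniformly in $t$,
$$\sqrt N\,r(t)=q_N(t)+(s(t)+o_P(1))\,N^{-1/2}E_N(T_N+t).$$
Take $\zeta_N=q_N+s\Gamma_N$ and apply (17). ∎

### 6.3 The Gaussian regime

Suppose that $\alpha<\gamma<1/2$. Let $\mathcal A$ be the bounded inverse of $h\mapsto(Lh,h(t_0))$ given by Lemma 4. By (12), (13) and Lemma 5,
$$\|\sqrt ND-\mathcal A(\zeta_N,0)\|_\gamma=o_P(1)\big(1+\sqrt N\|D\|_\gamma\big).$$
This first gives $\sqrt N\|D\|_\gamma=O_P(1)$, and then $\sqrt ND\Rightarrow\mathcal D=\mathcal A(\zeta,0)$ in $\mathcal B_\gamma$.

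The limit is Gaussian because $\mathcal A$ is bounded and linear. It is continuous because $\zeta$ and $\mu*\mathcal D$ are. Uniqueness follows from Lemma 4. This proves (b).

For every value of $\alpha$, we have $\|r\|_\infty\le(1+R)\|D\|_\infty$. Lemma 5 with $\gamma=0$ then gives
$$\|\zeta_N\|_\infty\le(1+R+o_P(1))\sqrt N\|D\|_\infty+o_P(1).$$
The Brownian term ensures that $\|\zeta\|_\infty>0$ almost surely. Hence
$$N^{-1/2}/\|D\|_\infty=O_P(1).$$
With (15), this proves (a) when $\alpha\le1/2$.

### 6.4 The oscillating regime

Let $\alpha>1/2$, and let $z$ be a root with real part $\alpha\lambda$, not necessarily simple.

**The variable $W_z$.** Under the unconditioned law, $Z(t)-\mu*Z(t)-1=\sum_k\bar\xi_k(t-\tau_k)$ for $t\ge0$, with the $\xi_k$ in birth order. This is a sum of martingale differences, with variance at most $\mathbb E\nu^2\,\mathbb EZ(t)\le Ce^{\lambda t}$. So the integral defining $W_z$ converges absolutely in $L^1$, and $\mathbb EW_z=1$.

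Decompose $Z$ over the children of the root. The root contributes $1-\hat\mu(z)=0$ to $W_z$. Iterating,
$$W_z=\sum_{v\text{ in generation }n}e^{-z\tau(v)}W_z^{(v)}.$$
Here $\tau(v)$ is the birth time of $v$, and the $W_z^{(v)}$ are independent copies of $W_z$, independent of the first $n$ generations.

We claim that $W_z\ne0$ almost surely on $\mathcal S$. If $W_z$ is constant, it equals $1$. Otherwise, generate each $W_z^{(v)}$ by choosing between two independent copies with a fair coin. Given everything except the coins, $W_z$ is a constant plus a sum $\sum_v\pm d_v$ with independent signs.

If $j$ of the $d_v$ are nonzero, this sum takes any given value with probability at most $C/\sqrt j$. This is the Littlewood–Offord inequality [8], applied after projection onto a generic real line. On $\mathcal S$ the generation sizes tend to infinity, so $j\to\infty$ in probability as $n\to\infty$. The claim follows.

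**The functional $\ell_z(D)$.** On any fixed bounded time interval, $I_N=Z$ w.h.p., so $e_N\to Z-\mu*Z$ uniformly there in probability. Also $|e_N(t)|\le K_Ne^{\gamma\lambda t}$ for $1/2<\gamma<\alpha$. With (10), this gives
$$\int e^{-zt}r(t)\,dt=\frac{e^{zT_N}}N\int_0^\infty e^{-zt}e_N(t)\,dt=\frac{W_z(N/W)^{z/\lambda}}{Nz}+o_P(N^{\alpha-1}).$$

By (11), $e^{-zt}D(t)$ is integrable. Since $\hat\mu(z)=1$, we have $\int e^{-zt}(D-\mu*D)\,dt=0$. Therefore $\ell_z(D)=\int e^{-zt}LD\,dt$. By (11) and (13),
$$\begin{aligned}\int e^{-\alpha\lambda t}|LD-r|\,dt&\le R^2\|D\|_\infty\int e^{-\alpha\lambda t}\min\big(\|D\|_\infty,K_Nx(t)\big)\,dt\\&=o_P(1)\|D\|_\infty.\end{aligned}$$
Consequently
$$\ell_z(D)=\frac{W_z(N/W)^{z/\lambda}}{Nz}+o_P(N^{\alpha-1})+o_P(1)\|D\|_\infty. \tag{20}$$

Since $0<\alpha<1$, we have $|\ell_z(D)|\le C\|D\|_\infty$. As $W_z\ne0$, (20) gives $N^{\alpha-1}/\|D\|_\infty=O_P(1)$. With (15), this completes the proof of (a).

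For (c), choose $\gamma\in(1/2,\alpha)$ so close to $\alpha$ that every $z\in\mathcal R$ with $\operatorname{Re}z\ge\gamma\lambda$ has real part $\alpha\lambda$. By (12)–(14),
$$\|LD\|_\gamma+|D(t_0)|=o_P(N^{\alpha-1})+o_P(1)\|D\|_\gamma.$$
Lemma 4 and (20) first give $\|D\|_\gamma=O_P(N^{\alpha-1})$. The inverse formula in Lemma 4 then gives the stated expansion, with error $o_P(N^{\alpha-1})$ in $\mathcal B_\gamma$, and hence uniformly in $t$. ∎

**Scope.** When $\alpha=1/2$, or when $\alpha>1/2$ and a leading root is multiple, Theorem 3 gives the exact exponent but no limit process. The multitype and network models of [2] are not treated here.

## References

1. F. Ball and P. Donnelly, Strong approximations for epidemic models, *Stochastic Process. Appl.* 55 (1995).
2. A. D. Barbour and G. Reinert, Approximating the epidemic curve, *Electron. J. Probab.* 18 (2013), no. 54.
3. A. D. Barbour and A. Röllin, A central limit theorem for the gossip process, arXiv:1706.05483.
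4. S. Bhamidi, R. van der Hofstad and J. Komjáthy, The front of the epidemic spread and first passage percolation, arXiv:1401.0914.
5. J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *Séminaire Brelot–Choquet–Deny* 4 (1959–60).
6. R. A. Doney, A limit theorem for a class of supercritical branching processes, *J. Appl. Probab.* 9 (1972).
7. J.-J. Duchamps, F. Foutel-Rodier and E. Schertzer, General epidemiological models: law of large numbers and contact tracing, arXiv:2106.13135.
8. P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945).
9. D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975).
10. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
11. A. Iksanov, K. Kolesko and M. Meiners, Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes, arXiv:2109.00867.
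12. S. Janson, Asymptotics of fluctuations in Crump–Mode–Jagers processes: the lattice case, arXiv:1712.02648.
13. G. S. Jordan and R. L. Wheeler, Structure of resolvents of Volterra integral and integrodifferential systems, *SIAM J. Math. Anal.* 11 (1980).
14. A. Martin-Löf, Symmetric sampling procedures, general epidemic processes and their threshold limit theorems, *J. Appl. Probab.* 23 (1986).
15. O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, *Z. Wahrsch. Verw. Gebiete* 57 (1981).
16. G. Pang and É. Pardoux, Functional central limit theorems for epidemic models with varying infectivity, arXiv:2009.11861.
17. D. Pollard, *Empirical Processes: Theory and Applications*, IMS, 1990.
18. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
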